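\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{A linear recurrence for an integer sequence\\ related to Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lassalle, conjectured by Zeilberger. If $C_n$ is the Catalan number and $A_n$ is Lassalle's sequence, the numbers $a_n=2A_n/C_n$ are positive integers, increasing for $n\ge 2$, and odd exactly when $n+2$ is a power of $2$. Integrality and parity are both read off a single linear recurrence with integer coefficients.
\end{abstract}

\section{Introduction}\label{secone}

For $1\le j\le n$, consider the Narayana numbers
\[N(n,j)=\frac1n\binom{n}{j-1}\binom{n}{j}
=\binom{n-1}{j-1}\binom{n+1}{j}-\binom{n}{j-1}\binom{n}{j}.\]
The second expression shows that they are integers. By Vandermonde's identity they add up to the Catalan numbers,
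\begin{equation}\label{eqsum}
\sum_{j=1}^n N(n,j)=C_n=\frac{(2n)!}{n!\,(n+1)!}.
\end{equation}

While studying the polynomials with coefficients $N(n,j)$, Lassalle~\cite{L} was led to the integers $\{A_n, n\ge1\}$ determined by
\begin{equation}\label{eqdef}
(-1)^{n-1}A_n=C_n+\sum_{j=1}^{n-1}(-1)^j\binom{2n-1}{2j-1}A_j\,C_{n-j}.
\end{equation}
Their first values are $1, 1, 5, 56, 1092, 32670$. He obtained the following result.

\begin{theo}\label{thone}
All the integers $A_n$ are positive, and $A_{n+1}>A_n$ for $n\ge2$.
\end{theo}

Zeilberger proposed the normalization $a_n=2A_n/C_n$, which gives
\[2,\ 1,\ 2,\ 8,\ 52,\ 495,\ 6470,\ 111034,\ \ldots\]
and conjectured that all these quotients are integers. The main theorem of~\cite{L} confirms this in a stronger form.

\begin{theo}\label{thtwo}
All the numbers $a_n$ are positive integers, and $a_{n+1}>a_n$ for $n\ge 2$. Moreover $a_n$ is odd if and only if $n=2^k-2$ with $k\ge2$.
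\end{theo}

The difficulty lies in the arithmetic assertions, because the recurrences used so far for $a_n$ have denominators. Lassalle works with a quadratic recurrence. He controls its terms by two lemmas on $2$-adic valuations, based on Kummer's theorem, and by a separate theorem on the parity of $A_n$. Amdeberhan, Moll and Vignat~\cite[Section 2]{AMV} found a shorter proof of integrality. Their induction alternates between the quadratic recurrence and a linear one with half-integer coefficients, and distinguishes cases according to the parities of $n$ and of the summation index. It shows along the way that $a_n$ is even for $n$ odd, but does not decide the parity of $a_n$ for $n$ even.

We avoid denominators altogether. In Section~\ref{sectwo} we prove the following recurrence, which seems to be new.

\begin{theo}\label{ththree}
For any $n\ge1$ we have
\begin{equation}\label{eqrec}
(-1)^{n-1}a_n=4C_n-C_{n+1}+\sum_{j=1}^{n-1}(-1)^j N(n,j)\,C_{n-j+1}\,a_j.
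\end{equation}
\end{theo}

The integrality of $a_n$ is now visible. So is its parity, once we check in Section~\ref{secthree} that each term of the sum is even. The proofs in these two sections do not depend on~\cite{L} or~\cite{AMV}. Section~\ref{secfour} applies the same method to type $B$.

Several ingredients are known. The logarithmic generating function used below appears in~\cite{L}, where it is credited to Krattenthaler. The quadratic recurrence is a case of Kishore's formula for sums over zeros of Bessel functions~\cite{K}, and we deduce positivity and growth from it as in~\cite{L} and~\cite[Section 2]{AMV}. The Narayana and Catalan numbers are known to describe powers of the Bessel series $\sum z^n/(n!(n+1)!)$, see Borwein, Straub and Vignat~\cite{BSV}. The multiples $na_n/2$ occur earlier in~\cite{H,BBM}. Our contribution is to compare this Bessel series with its square under a second order differential operator, which gives~\eqref{eqrec}.

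\section{Generating functions}\label{sectwo}

All series are formal power series in $z$ with rational coefficients. Put
\[u_n=\frac{z^n}{n!\,(n+1)!},\qquad
\mathbf{C}=\sum_{n\ge0}u_n,\qquad
\mathbf{L}=\sum_{n\ge1}(-1)^{n-1}a_nu_n.\]
Since $A_j/(2j-1)!=ja_j/(j!(j+1)!)$, division by $(2n-1)!$ turns the definition \eqref{eqdef} into
\[\frac{2n}{n!\,(n+1)!}=\sum_{j=1}^n\frac{(-1)^{j-1}ja_j}{j!\,(j+1)!}\cdot\frac{1}{(n-j)!\,(n-j+1)!}.\]
This says that $2\mathbf{C}'=\mathbf{L}'\mathbf{C}$, that is $\mathbf{C}=e^{\mathbf{L}/2}$.

The operator
\[\Delta=z\frac{d^2}{dz^2}+2\frac{d}{dz}\]
sends $u_0$ to $0$ and $u_n$ to $u_{n-1}$ for $n\ge1$. In particular $\Delta\mathbf{C}=\mathbf{C}$.

\begin{lem}\label{lemone}
We have
\begin{align}
2\Delta\mathbf{L}+z(\mathbf{L}')^2&=4,\label{eqric}\\
(\Delta\mathbf{L})\,\mathbf{C}^2&=4\mathbf{C}^2-\Delta(\mathbf{C}^2).\label{eqkey}
\end{align}
\end{lem}

\begin{proof}
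For any constant $t$, the chain rule gives
\[\Delta(e^{t\mathbf{L}})=\big(t\,\Delta\mathbf{L}+t^2z(\mathbf{L}')^2\big)\,e^{t\mathbf{L}}.\]
For $t=1/2$, together with $\Delta\mathbf{C}=\mathbf{C}$, this yields \eqref{eqric}. For $t=1$ it reads $\Delta(\mathbf{C}^2)=(\Delta\mathbf{L}+z(\mathbf{L}')^2)\,\mathbf{C}^2$, and the factor in parentheses equals $4-\Delta\mathbf{L}$ by~\eqref{eqric}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ththree}}]
The definition of $N(n,j)$ amounts to the product rule
\[u_{j-1}\,u_{n-j}=N(n,j)\,u_{n-1}\qquad(1\le j\le n).\]
Hence \eqref{eqsum} gives $\mathbf{C}^2=\sum_{m\ge0}C_{m+1}u_m$. We also have $\Delta\mathbf{L}=\sum_{j\ge1}(-1)^{j-1}a_ju_{j-1}$. Taking the coefficient of $u_{n-1}$ in \eqref{eqkey}, we get
\[\sum_{j=1}^n(-1)^{j-1}N(n,j)\,C_{n-j+1}\,a_j=4C_n-C_{n+1}.\]
Since $N(n,n)=C_1=1$, this is \eqref{eqrec}.
\end{proof}

For example, at $n=4$ the last relation reads $28-30+24-a_4=56-42$, so that $a_4=8$.

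\section{Properties of $a_n$}\label{secthree}

Recall the classical fact that $C_m$ is odd if and only if $m+1$ is a power of $2$. Indeed $C_0=1$, and pairing symmetric terms in $C_m=\sum_{i+j=m-1}C_iC_j$ shows that $C_{2i+2}$ is even and that $C_{2i+1}\equiv C_i \pmod 2$ for $i\ge0$.

\begin{proof}[\textbf{Proof of Theorem \ref{thtwo}}]
\textit{Integrality.} All coefficients in \eqref{eqrec} are integers. By induction, so is $a_n$.

\medskip
\noindent\textit{Parity.} We must show that $a_n\equiv C_{n+1}\pmod 2$. Assume this for all indices less than $n$. By \eqref{eqrec} it is enough to see that $N(n,j)\,C_{n-j+1}\,a_j$ is even for $1\le j\le n-1$.

Suppose that $a_j$ and $C_{n-j+1}$ are both odd. Then $j+2$ and $n-j+2$ are powers of $2$ greater than $2$, so that $j\equiv n-j\equiv2\pmod4$. Thus $4$ divides $n$, but does not divide $j(n-j+1)$. The identity
\[j(n-j+1)\,N(n,j)=n\binom{n-1}{j-1}^2\]
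forces $N(n,j)$ to be even, as required.

\medskip
\noindent\textit{Positivity and growth.} For $n\ge1$, the coefficient of $z^n$ in \eqref{eqric} gives
\[\frac{2a_{n+1}}{n!\,(n+1)!}=\sum_{\substack{r+s=n+1\\ r,s\ge1}}\frac{a_r}{(r-1)!\,(r+1)!}\cdot\frac{a_s}{(s-1)!\,(s+1)!}.\]
As $a_1=2$, every $a_n$ is positive by induction. For $n\ge2$ the sum contains the two terms $r=1$ and $r=n$, each equal to $a_n/((n-1)!(n+1)!)$. Therefore $a_{n+1}\ge na_n>a_n$.
\end{proof}

Theorem~\ref{thone} follows, because $A_n=a_nC_n/2$ and the Catalan numbers are positive and nondecreasing.

\section{Extension to type $B$}\label{secfour}

Let $W_n=\binom{2n}{n}$. Following~\cite{L}, define $B_n$ by \eqref{eqdef} with every Catalan number $C_m$ replaced by $W_m$, and put $b_n=B_n/W_n$. These are the numbers $1,1,4,33,456,\ldots$ of Carlitz~\cite{Ca}.

In the argument of Section~\ref{sectwo}, take instead
\[u_n=\frac{z^n}{(n!)^2},\qquad \Delta=z\frac{d^2}{dz^2}+\frac{d}{dz},\qquad
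\mathbf{L}=2\sum_{n\ge1}(-1)^{n-1}b_nu_n,\]
and replace $\mathbf{C}$ by $\mathbf{W}=\sum_{n\ge0}u_n$. We still have $\mathbf{W}=e^{\mathbf{L}/2}$ and $\Delta u_n=u_{n-1}$, and Lemma~\ref{lemone} holds with the same proof. The product rule becomes $u_{j-1}u_{n-j}=\binom{n-1}{j-1}^2u_{n-1}$, whence $\mathbf{W}^2=\sum_{m\ge0}W_mu_m$. Since $4W_{n-1}-W_n=2C_{n-1}$, relation \eqref{eqkey} gives
\[(-1)^{n-1}b_n=C_{n-1}+\sum_{j=1}^{n-1}(-1)^j\binom{n-1}{j-1}^2W_{n-j}\,b_j.\]
Thus $b_n$ is an integer, and $b_n\equiv C_{n-1}\pmod2$ because $W_m$ is even for $m\ge1$. We recover the fact that $b_n$ is odd exactly when $n$ is a power of $2$, which is proved in~\cite[Theorem 8.11]{AMV} by means of Lucas' theorem.

\begin{thebibliography}{9}

\bibitem{AMV}
T. Amdeberhan, V. H. Moll, C. Vignat, \emph{A probabilistic interpretation of a sequence related to Narayana polynomials}, Online J. Anal. Comb. \textbf{8} (2013), arXiv:1202.1203.

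\bibitem{BBM}
C. M. Bender, D. C. Brody, B. K. Meister, \emph{On powers of Bessel functions}, J. Math. Phys. \textbf{44} (2003), 309--314.

\bibitem{BSV}
J. M. Borwein, A. Straub, C. Vignat, \emph{Densities of short uniform random walks in higher dimensions}, arXiv:1508.04729.

\bibitem{Ca}
L. Carlitz, \emph{A sequence of integers related to the Bessel functions}, Proc. Amer. Math. Soc. \textbf{14} (1963), 1--9.

\bibitem{H}
F. T. Howard, \emph{Integers related to the Bessel function $J_1(z)$}, Fibonacci Quart. \textbf{23} (1985), 249--257.

\bibitem{K}
N. Kishore, \emph{The Rayleigh function}, Proc. Amer. Math. Soc. \textbf{14} (1963), 527--533.

\bibitem{L}
M. Lassalle, \emph{Two integer sequences related to Catalan numbers}, J. Combin. Theory Ser. A \textbf{119} (2012), 923--935, arXiv:1009.4225.

\end{thebibliography}

\end{document}
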